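\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{{\cal E}}
\newcommand{\hx}{\hat x}
\newcommand{\hz}{\hat z}

\begin{document}

\title{Complete NNLO formula for hadron production in DIS at finite transverse momentum\\ from a recoil-mass sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a formula for the transverse-momentum spectrum of an identified hadron in deep-inelastic scattering (DIS) at next-to-next-to-leading order (NNLO), ${\cal O}(\alpha_s^3)$, that has no estimated ingredient. The existing calculation approximates two constants of the gluon jet function and has corrections linear in its slicing cutoff. We remove both limitations with an all-order sum rule for the invariant mass of the system recoiling against the hadron. It gives the spectrum in terms of the transverse-momentum-integrated coefficient functions, the two-loop kernels of the nucleon and fragmentation energy correlators, and one next-to-leading-order calculation. No jet algorithm, jet function or soft function is needed. The cutoff enters with one logarithm per order, and its residual effect on smooth observables is quadratic. The formula holds down to zero transverse momentum, so it also gives the differential N$^3$LO cross section with one cutoff instead of two. We test it analytically, including to all orders in the abelian soft limit.
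\end{abstract}

\maketitle

\paragraph*{Introduction.---}
In semi-inclusive deep-inelastic scattering (SIDIS), $l+N(P)\to l'+h(P_h)+X$, a hadron of large transverse momentum $P_{hT}$ recoils against hard QCD radiation. Its spectrum tests collinear factorization and is the baseline to which transverse-momentum-dependent descriptions are matched. The spectrum starts at ${\cal O}(\alpha_s)$. Its next-to-leading-order (NLO) corrections~\cite{NLO} are large and leave a tension with data~\cite{tension}.

Dong \emph{et al.}~\cite{Dong} recently reached next-to-next-to-leading order (NNLO), ${\cal O}(\alpha_s^3)$. Following Ref.~\cite{Fu}, they slice in the azimuthal decorrelation $\delta\phi$ between the hadron and a winner-take-all jet axis. A second cut, on the polar angle of the hadron, has since extended the method to differential SIDIS at N$^3$LO~\cite{Dong2} and to polarized scattering~\cite{Dong3}. Local subtraction with identified hadrons has reached NNLO in other processes~\cite{local}.

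Two approximations remain in Refs.~\cite{Dong,Dong2}. First, the two-loop constants of the unpolarized and linearly polarized gluon jet functions are estimated by rescaling those of another observable. Their effect was found to be small, but only the first has been checked, by a fit with an uncertainty of about 30\%. Second, hard events that happen to be coplanar fall below the cut with a probability proportional to $\delta\phi^{\rm cut}$. The slicing error is therefore linear~\cite{Fu,Dong2}. For example, the NLO deviations tabulated in Ref.~\cite{Dong} for the $ud$ channel are 3.53\%, 1.85\% and 0.94\% at $\delta\phi^{\rm cut}=0.04$, $0.02$ and $0.01$.

Two other developments offer a way around both problems. The $P_{hT}$-integrated coefficient functions are known through ${\cal O}(\alpha_s^2)$~\cite{c2} and, from the work of Ahmed and Hasan~\cite{AH}, at ${\cal O}(\alpha_s^3)$. The energy flow near the beam and near an identified hadron is described by the nucleon energy correlator (NEC)~\cite{NEC} and the fragmentation energy correlator (FEC)~\cite{FEC}, whose matching onto collinear distributions has reached two loops~\cite{GLZ,Zhu}.

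In this Letter we connect these results by a sum rule for the recoil mass, Eq.~\eqref{sumrule}, and solve it for the spectrum, Eq.~\eqref{master}. We borrow the projection-to-Born idea~\cite{P2B}, which has been combined with slicing before~\cite{P2Bslice}. Its usual form needs a result differential in the Born kinematics, here the very spectrum that we seek. We project instead at fixed partonic momentum fractions. That projection is not collinear safe, and the sum rule supplies exactly what it misses. Inclusive results have also been used to fix unknown contact terms in $q_T$ subtraction~\cite{Cieri} and in the energy-energy correlator~\cite{EECsum}. To our knowledge, the sum rule and the resulting formula are new.

\paragraph*{Recoil-mass subtraction formalism.---}
We consider unpolarized photon exchange with massless partons and integrate over the azimuth of the hadron. Let $q$ be the photon momentum, $Q^2=-q^2$, $x=Q^2/(2P\cdot q)$, $y=P\cdot q/P\cdot l$ and $z=P\cdot P_h/P\cdot q$. With $P_{hT}$ measured in the Breit frame, define
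\begin{equation}
n=xP,\qquad \bar n=\frac{P_h}{z},\qquad t=\frac{P_{hT}^2}{z^2Q^2}.
\end{equation}
Then $2n\cdot\bar n=Q^2$, and any momentum can be written as $k=k_+n+k_-\bar n+k_\perp$. In particular $q=-(1-t)n+\bar n+q_\perp$ with $q_\perp^2=-tQ^2$. The cross section is
\begin{equation}
\frac{\dd\sigma}{\dd x\,\dd y\,\dd z\,\dd t}=\frac{4\pi\alpha^2}{yQ^2}\Big[\frac{1+(1-y)^2}{2}F_T+(1-y)F_L\Big].
\end{equation}
Each structure function factorizes as
\begin{equation}
F=\sum_{ij}\int_x^1\!\frac{\dd\hx}{\hx}\int_z^1\!\frac{\dd\hz}{\hz}\,
f_i\Big(\frac{x}{\hx}\Big)D_j\Big(\frac{z}{\hz}\Big)C_{ji}(\hx,\hz,t),
\label{fact}
\end{equation}
with $\overline{\rm MS}$ parton distributions $f_i$ and fragmentation functions $D_j$ at a common scale $\mu$. We drop the labels $T$ and $L$, and write $C=\sum_m a_s^mC^{(m)}$ with $a_s=\alpha_s/2\pi$. The NNLO term of the spectrum is $C^{(3)}$. The integrated coefficient function is $c(\hx,\hz)=\int\dd t\,C$.

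The incoming parton carries momentum $n/\hx$ and the identified parton carries $\hz\bar n$. The unobserved partons thus have total momentum $K=K_+n+K_-\bar n+q_\perp$, where
\begin{align}
K_+&=\frac1{\hx}-1+t,\qquad K_-=1-\hz,\\
s_X&\equiv\frac{K^2}{Q^2}=K_+K_--t=\hz\,(t_B-t),
\label{sX}
\end{align}
and $t_B=(1-\hx)(1-\hz)/(\hx\hz)$. A single recoiling parton has $s_X=0$, so that $t=t_B$. It follows that $C$ is fixed by $c$ together with the product $s_XC$. The product receives no contribution from the two-loop amplitudes.

To compute $s_XC$, we call an unobserved particle \emph{central} if
\begin{equation}
\theta^2<k_-/k_+<\theta^{-2},\qquad \theta\ll1 .
\label{cones}
\end{equation}
This excludes two cones of half-angle $2\arctan\theta$, around the beam and the hadron, in the frame where $n+\bar n$ is at rest. Let $K_c$ be the sum of the central momenta. The cross section weighted by $K_c^2/Q^2$ is infrared safe and factorizes as in Eq.~\eqref{fact}. We denote its coefficient function by $R$.

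The weight vanishes unless at least two hard, nonparallel partons are central. Hence $R^{(0)}=R^{(1)}=0$, and $R^{(2)}$ is a tree-level integral. At ${\cal O}(\alpha_s^3)$ there are at most three unobserved partons, so at most one can be unresolved where the weight is nonzero. In all other limits the weight vanishes as a power, which makes the logarithmic singularities integrable. Thus $R^{(3)}$ is an ordinary NLO calculation. It uses the same amplitudes~\cite{amps} as the resolved region of Ref.~\cite{Dong}, and can be done with existing NLO methods~\cite{FMNLO}.

For small $\theta$, the momentum $K_c$ consists of the recoil of the hard process and of the collinear radiation that escapes from the cones. We describe the latter by two operators acting on functions $G_{ji}(\hx,\hz,t)$,
\begin{align}
(\cE_+G)_{ji}&=\frac1{\hx}\sum_k\int_{\hx}^1\frac{\dd u}{u}\,G_{jk}\Big(\frac{\hx}{u},\hz,t\Big)E_{+,ki}(u,\ell_+),\nonumber\\
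(\cE_-G)_{ji}&=\hz\sum_k\int_{\hz}^1\frac{\dd v}{v^2}\,E_{-,jk}(v,\ell_-)\,G_{ki}\Big(\hx,\frac{\hz}{v},t\Big),
\label{ops}
\end{align}
with $\ell_+=2\ln[\theta Qu/(\hx\mu)]$ and $\ell_-=2\ln[\theta Q\hz/(v\mu)]$. The kernels $E_\pm$ are the renormalized collinear splitting densities, weighted by the fraction of the parent momentum emitted outside the cone. They start at ${\cal O}(\alpha_s)$ with
\begin{align}
E_+^{(1)}&=-(1-u)\Big[P(u)\Big(\ell_++2\ln\frac{1-u}{u}\Big)-P'(u)\Big],\nonumber\\
E_-^{(1)}&=-(1-v)\Big[P(v)\big(\ell_-+2\ln[v(1-v)]\big)-P'(v)\Big].
\label{E1}
\end{align}
Here $P+\epsilon P'$ is the lowest-order splitting function in $4-2\epsilon$ dimensions, with $P'_{qq}=-C_F(1-u)$, $P'_{gq}=-C_Fu$, $P'_{qg}=-2T_Fu(1-u)$ and $P'_{gg}=0$. To all orders, $\delta(1-u)+E_+$ is the NEC matching coefficient and $\delta(1-v)-E_-/v$ is the FEC matching coefficient.

The sum rule reads
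\begin{equation}
R\simeq\big[(K_++\cE_+)(K_-+\cE_-)-t\big]\,C .
\label{sumrule}
\end{equation}
It holds order by order in $\alpha_s$, after integration against smooth functions of $\hx$, $\hz$ and $t\ge0$ that vanish at small $\hx$ and $\hz$. The symbol $\simeq$ means equality up to terms of order $\theta^2$ times powers of $\ln\theta$.

The derivation is given in the Supplemental Material. It uses the expansion by regions and standard collinear factorization, and it has three main steps. Soft radiation has no scale, because the cones constrain only angles and the weight is a polynomial in the momenta. At leading power the weight is linear in the energy flow of each collinear sector, so only the one-point correlators $E_\pm$ occur. Finally, rotational symmetry of the cones forbids terms linear in $\theta$.

We now solve for $C$. By Eq.~\eqref{sX}, the sum rule is equivalent to
\begin{equation}
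s_XC\simeq R-UC,\quad U=K_-\cE_++K_+\cE_-+\cE_+\cE_- .
\label{U}
\end{equation}
For a smooth function $\varphi(t)$, the ratio $[\varphi(t)-\varphi(t_B)]/s_X$ is also smooth. We can therefore define
\begin{equation}
\int\dd t\,\Big[\frac{G}{s_X}\Big]_+\varphi(t)=\int\dd t\,G\,\frac{\varphi(t)-\varphi(t_B)}{s_X}.
\end{equation}
Split $\varphi$ into $\varphi(t_B)$ and $\varphi(t)-\varphi(t_B)$. Integrated against $C$, the first part gives $c\,\varphi(t_B)$ and the second is given by Eq.~\eqref{U}. This yields our main result,
\begin{equation}
\boxed{\;C\simeq c\,\delta(t-t_B)+\Big[\frac{R-UC}{s_X}\Big]_+\;}
\label{master}
\end{equation}
Since $U={\cal O}(\alpha_s)$, the right-hand side contains $C$ only at lower orders, and Eq.~\eqref{master} is a closed recursion. The kernels $E_\pm$ are integrable at $u,v\to1$, so each step maps smooth test functions to smooth ones. Iteration changes only the power of $\ln\theta$ in the error.

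\paragraph*{Analytic results.---}
The Born term $C^{(0)}$ is supported at $\hx=\hz=1$ and $t=0$, so $K_\pm C^{(0)}=0$. Moreover $K_-$ commutes with $\cE_+$, and $K_+$ with $\cE_-$. The highest-order kernels therefore drop out of Eq.~\eqref{master}. Writing
\begin{equation}
C^{(m)}\simeq c^{(m)}\delta(t-t_B)+\big[T^{(m)}/s_X\big]_+ ,
\label{Cm}
\end{equation}
we have $T^{(0)}=T^{(1)}=0$ and
\begin{align}
T^{(2)}={}&R^{(2)}-\big(K_-\cE_+^{(1)}+K_+\cE_-^{(1)}\big)C^{(1)}\nonumber\\
&-\cE_+^{(1)}\cE_-^{(1)}C^{(0)},\label{T2}\\
T^{(3)}={}&R^{(3)}-\big(K_-\cE_+^{(1)}+K_+\cE_-^{(1)}\big)C^{(2)}\nonumber\\
&-\big(K_-\cE_+^{(2)}+K_+\cE_-^{(2)}+\cE_+^{(1)}\cE_-^{(1)}\big)C^{(1)}\nonumber\\
&-\big(\cE_+^{(1)}\cE_-^{(2)}+\cE_+^{(2)}\cE_-^{(1)}\big)C^{(0)}.\label{T3}
\end{align}
Equations~\eqref{Cm}--\eqref{T3} give the NNLO spectrum in all partonic channels.

Apart from the NLO quantity $R$, they need only published input. Reference~\cite{AH} provides the $\overline{\rm MS}$ functions $c^{(3)}$ for both structure functions and all channels. The two-loop FEC coefficients are given analytically in Ref.~\cite{Zhu}, together with the crossing relation to the NEC, whose two-loop matching is used in Ref.~\cite{GLZ}. These papers expand in $\alpha_s/4\pi$, so their $m$th-order coefficients must be divided by $2^m$. The Supplemental Material also shows how to fix $E_\pm^{(2)}$ independently from NLO calculations.

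For an observable ${\cal O}(t)$, which may also depend on $x$, $y$ and $z$, Eq.~\eqref{master} gives
\begin{align}
\int\dd t\,{\cal O}F\simeq\sum_{ij}\int&\frac{\dd\hx}{\hx}\frac{\dd\hz}{\hz}\,f_iD_j\Big[c_{ji}\,{\cal O}(t_B)\nonumber\\
&+\int\dd t\,\frac{{\cal O}(t)-{\cal O}(t_B)}{s_X}\,T_{ji}\Big].
\label{obs}
\end{align}
In practice, each event of the NLO calculation receives the weight $(K_c^2/K^2)[{\cal O}(t)-{\cal O}(t_B)]$, with $0\le K_c^2/K^2\le1$. In subtraction terms, $t_B$ and $K^2$ are evaluated with the $\hx$ and $\hz$ that enter the arguments of $f_i$ and $D_j$.

If ${\cal O}$ vanishes near $t=0$, Eq.~\eqref{obs} is the NNLO prediction at finite $P_{hT}$. The distributions in $z$ and $P_{hT}$ and the $x_F$ selection of Ref.~\cite{Dong} are all functions of $x$, $y$, $z$ and $t$. If ${\cal O}(0)\neq0$, the same equation is the N$^3$LO prediction, and no second cutoff is required. For ${\cal O}=1$ it returns the result of Ref.~\cite{AH} exactly, for any $\theta$.

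The mean squared transverse momentum obeys a particularly simple relation. Integrating Eq.~\eqref{sumrule} over $t$, and setting $c_1=\int\dd t\,t\,C$, we find
\begin{equation}
(\hz-\cE_-)c_1\simeq\Big(\frac{1-\hx}{\hx}+\cE_+\Big)(K_-+\cE_-)c-\!\int\!\dd t\,R .
\end{equation}
This determines $\langle P_{hT}^2\rangle$ through ${\cal O}(\alpha_s^3)$.

\begin{table}[t]
\caption{Methods for the ${\cal O}(\alpha_s^3)$ term. The errors are stated up to logarithms. $\Delta$ and $\lambda$ are the cutoffs of Ref.~\cite{Dong2}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Ref.~\cite{Dong} & Ref.~\cite{Dong2} & Eq.~\eqref{master}\\
\hline
Range & $P_{hT}>0$ & $P_{hT}\ge0$ & $P_{hT}\ge0$\\
Estimated constants & 2 & 2 & 0\\
Cutoffs & 1 & 2 & 1\\
Highest logarithm & $\ln^4\delta\phi^{\rm cut}$ & $\ln^6\Delta$ & $\ln^3\theta$\\
Leading error & $\delta\phi^{\rm cut}$ & $\lambda$ & $\theta^2$\\
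\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the methods. The kernel $E_\pm^{(m)}$ has degree $m$ in $\ln\theta$, so at most $\ln^3\theta$ cancels in Eq.~\eqref{T3}. The cubic term multiplies $\delta(t)$, and at $t>0$ only $\ln^2\theta$ appears.

We have tested the sum rule in three ways. First, at ${\cal O}(\alpha_s^2)$ with $t>0$ and $s_X>0$, the weight equals $s_X$ if both unobserved partons are central and vanishes otherwise. Thus $R^{(2)}/s_X$ is the tree cross section with the cones removed. On the support of $C^{(1)}(\hx/u,\hz,t)$ one has $s_X=(1-u)K_-/\hx$, and so
\begin{equation}
-\frac{K_-\cE_+^{(1)}C^{(1)}}{s_X}=\int\frac{\dd u}{u}\,C^{(1)}\Big(\frac{\hx}{u}\Big)\Big[P\ln\frac{k_0^2}{\mu^2}-P'\Big],
\end{equation}
where $k_0=(1-u)\theta Q/\hx$ is the transverse momentum at the edge of the cone. This is the known hard-collinear remainder of NLO slicing~\cite{HO}. The hadron side follows in the same way from $s_X=K_+\hz(1-v)/v$.

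Second, the kernels in Eq.~\eqref{E1} reproduce the one-loop $\overline{\rm MS}$ quark coefficient functions of DIS and $e^+e^-$ annihilation away from the endpoint, including the nonlogarithmic terms. Third, in the abelian soft limit we evaluate both sides of Eq.~\eqref{sumrule} separately to all orders in $\alpha_s$. They agree up to ${\cal O}(\theta^2\ln\theta)$. The last two tests are in the Supplemental Material.

\paragraph*{Summary and Outlook.---}
We have derived an all-order sum rule for the recoil mass in SIDIS and solved it for the hadron spectrum. At ${\cal O}(\alpha_s^3)$ it gives the NNLO spectrum at finite $P_{hT}$ and the differential N$^3$LO cross section from one NLO calculation and known functions. The unknown gluon jet constants are no longer needed, and the cutoff error is quadratic instead of linear.

The result is analytic. We have not implemented it numerically, so its Monte Carlo efficiency remains to be measured. The quadratic error is derived for smooth observables, and its coefficient grows when they resolve small $t$. Sharp bin edges are obtained as limits of smooth ones after $\theta\to0$, and we claim no rate for them.

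Equation~\eqref{master} is also limited to the azimuthal average, because $c^{(3)}$ is available only for that case. The sum rule itself does not involve the lepton plane, and it determines every azimuthal harmonic up to a term proportional to $\delta(s_X)$. Supplying that term from threshold factorization is a natural next step.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S-\arabic{equation}}
\section*{Supplemental Material}

\subsection*{Derivation of the sum rule}

We work in $4-2\epsilon$ dimensions, with an incoming parton $p=n/\hx$ and an identified parton $p'=\hz\bar n$. A subscript $0$ on $C$, $R$, $E_\pm$ and $\cE_\pm$ marks a quantity before mass factorization.

\emph{Mass factorization.} The momentum $K_c$ is unchanged by a collinear splitting in the final state and by an emission of zero momentum. Partons parallel to $p$ or $p'$ lie inside the cones and are not counted. The vectors $n=\hx p$ and $\bar n=p'/\hz$, and hence $t$ and the cones, are unchanged when $p$ or $p'$ is rescaled. The weighted and unweighted cross sections therefore have the same mass singularities,
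\begin{equation}
C_0=\Gamma_+\Gamma_-C,\qquad R_0=\Gamma_+\Gamma_-R .
\label{mf}
\end{equation}
Here $\Gamma_+$ and $\Gamma_-$ denote convolution in $\hx$ and $\hz$ with the spacelike and timelike $\overline{\rm MS}$ transition functions.

\emph{Regions.} We integrate $R_0$ against a smooth test function and expand by regions~\cite{regions}. The small parameter enters only through Eq.~\eqref{cones}. This selects the scalings
\begin{equation}
(k_+,k_-,k_\perp/Q)\sim(1,1,1),\qquad(1,\theta^2,\theta),\qquad(\theta^2,1,\theta),
\end{equation}
which we call hard, beam-collinear and hadron-collinear. The other candidates do not contribute, for the following reasons.

Consider a set of soft momenta, at any angle. They couple to the energetic lines through Wilson lines, and the test function and momentum-conserving delta functions are expanded in them. Equation~\eqref{cones} is invariant under a common rescaling of the set, and $K_c^2$ is a polynomial. Each term is then homogeneous in the common scale and vanishes in dimensional regularization.

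Next consider a set collinear to the beam or the hadron at angles parametrically different from $\theta$, or a set collinear to a central direction. The expanded cone condition is constant on such a set. Its integral is homogeneous in the opening angle and also vanishes.

Finally, there is only one incoming hadron. Glauber exchange is then absorbed into the Wilson lines by contour deformation, also when target and current fragments are observed~\cite{Collins}. This is the factorization on which the NEC and FEC rest~\cite{NEC,FEC,fracture}.

\emph{Leading power.} In the hard region the expanded cone condition equals one, so all unobserved hard partons are central. In the beam sector, the incoming parton passes a momentum fraction $u$ to the hard process and emits a fraction $\rho_+$ outside the beam cone. In the hadron sector, a parton from the hard process passes a fraction $v$ to the identified parton and emits a fraction $\rho_-$ outside the hadron cone. The hard process has the variables $\hx/u$, $\hz/v$ and $t$. Adding the three contributions to $K_c$ gives
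\begin{equation}
\frac{K_c^2}{Q^2}=\Big(\frac{u}{\hx}-1+t+\frac{\rho_+}{\hx}\Big)\Big(1-\frac{\hz}{v}+\frac{\rho_-\hz}{v}\Big)-t+{\cal O}(\theta).
\label{weight}
\end{equation}
The cross section factorizes into the hard function $C_0$ and the two collinear sectors, and each term of Eq.~\eqref{weight} is a product of weights for the separate sectors. A sector without an insertion of $\rho_\pm$ has no scale and reduces to $\delta(1-u)$ or $\delta(1-v)$. With the insertion it defines $E_{\pm,0}$, the bare partonic distribution or fragmentation function weighted by $\rho_\pm$. The prefactors $1/\hx$ and $\hz/v$ in Eq.~\eqref{weight} are those of Eq.~\eqref{ops}. At leading power we thus have
\begin{equation}
R_0=\big[(K_++\cE_{+,0})(K_-+\cE_{-,0})-t\big]C_0 .
\label{bare}
\end{equation}

\emph{Renormalization.} The operators $K_+$, $\cE_{+,0}$ and $\Gamma_+$ act only on $\hx$ and the incoming flavor. They commute with $K_-$, $\cE_{-,0}$ and $\Gamma_-$, which act only on $\hz$ and the outgoing flavor. Multiplication by $t$ commutes with all of them. Inserting Eq.~\eqref{mf} into Eq.~\eqref{bare} gives Eq.~\eqref{sumrule}, with
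\begin{equation}
K_\pm+\cE_\pm=\Gamma_\pm^{-1}\,(K_\pm+\cE_{\pm,0})\,\Gamma_\pm .
\label{ren}
\end{equation}
These operators are finite, as Eq.~\eqref{cal} below shows order by order. Since $\rho_+\le1-u$ and $\rho_-\le1-v$, the soft poles at $u,v\to1$ are cancelled and the kernels are integrable there.

\emph{Absence of linear corrections.} A term of relative order $\theta$ contains one further transverse object in one collinear sector. This can be a transverse derivative, a transversely polarized gluon field, or the transverse part of $K_c$. Small field components reduce to these by the equations of motion.

Each sector is defined by $n$ and $\bar n$ alone, its external parton is unpolarized, and its cone is invariant under rotations of the transverse plane. Only operators with angular momentum $J=0$ along the axis can therefore contribute. Two leading quark fields carry $J=0$ if the operator is chirally even and $J=\pm1$ if it is chirally odd. Two gluon fields carry $J=0$ or $\pm2$. The further transverse object changes $J$ by $\pm1$, so only chirally odd operators can reach $J=0$. Their matrix elements vanish in massless perturbation theory. The expansion thus resumes at order $\theta^2$, which completes the derivation of Eq.~\eqref{sumrule}.

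\subsection*{Collinear kernels}

\emph{One loop.} A single emission has $\rho_+=1-u$ if its transverse momentum exceeds $k_0=(1-u)\theta Q/\hx$, and $\rho_+=0$ otherwise. Hence
\begin{equation}
E^{(1)}_{+,0}=(1-u)(P+\epsilon P')\frac{(\mu^2e^{\gamma_E})^\epsilon}{\Gamma(1-\epsilon)}\int_{k_0^2}^\infty\frac{\dd k_T^2}{(k_T^2)^{1+\epsilon}}
=(1-u)\Big[\frac{P}{\epsilon}-P\ln\frac{k_0^2}{\mu^2}+P'\Big]+{\cal O}(\epsilon).
\end{equation}
Let ${\cal P}_\pm$ denote convolution with the spacelike and timelike splitting functions, so that $\Gamma_\pm=1-{\cal P}_\pm/\epsilon$ at one loop. The commutator $[K_+,{\cal P}_+]$ has the form of $\cE_+$ with the kernel $a_s(1-u)P(u)$. Equation~\eqref{ren} therefore removes the pole and leaves the first line of Eq.~\eqref{E1}. In the hadron sector the transverse momentum is measured relative to the parent parton. The cone edge is then at $k_0=\hz(1-v)\theta Q$, which gives the second line.

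\emph{Relation to energy correlators.} The energy inside a cone is the total energy of the sector minus the energy outside. With the energy in units of that of the nucleon or the hadron, and the hadron itself excluded, the cumulative NEC and FEC are
\begin{align}
f^{\rm EC}_k(\xi')&=f_k(\xi')-\sum_i\int_{\xi'}^1\dd\xi\,I_{ki}\Big(\frac{\xi'}{\xi},\ell_+\Big)f_i(\xi), & I&=\delta(1-u)+E_+,\nonumber\\
D^{\rm EC}_k(\zeta')&=-D_k(\zeta')+\sum_j\int_{\zeta'}^1\frac{\dd\zeta}{\zeta^2}\,D_j(\zeta)\,\bar I_{jk}\Big(\frac{\zeta'}{\zeta},\ell_-\Big), & \bar I&=\delta(1-v)-\frac{E_-}{v}.
\label{dict}
\end{align}
These are the matching relations of Refs.~\cite{NEC,GLZ,Zhu}. Their logarithm $2\ln(E_a\sin\chi/\mu)$, with $E_a$ the energy of the hard parton and $\chi$ the cone angle, equals $\ell_\pm$ at leading power.

Differentiating Eq.~\eqref{ren} gives $\dd\cE_\pm/\dd\ln\mu^2=[K_\pm+\cE_\pm,{\cal P}_\pm]$. In terms of the all-order splitting matrices $P_\pm$, this reads
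\begin{align}
\frac{\dd I(u,\ell)}{\dd\ln\mu^2}&=\int_u^1\frac{\dd w}{w}\Big[P_+(w)\,I\Big(\frac uw,\ell-2\ln w\Big)-w\,I\Big(\frac uw,\ell\Big)P_+(w)\Big],\nonumber\\
\frac{\dd\bar I(v,\ell)}{\dd\ln\mu^2}&=\int_v^1\frac{\dd w}{w}\Big[\bar I\Big(\frac vw,\ell+2\ln w\Big)P_-(w)-\frac{P_-(w)}{w}\,\bar I\Big(\frac vw,\ell\Big)\Big].
\end{align}
The second line agrees with Eq.~(43) of Ref.~\cite{Zhu}. Each order adds one power of $\ell$, as stated in the main text.

\emph{Independent determination at two loops.} The argument of the previous subsection also applies with a single collinear sector. In inclusive DIS, take $\bar n=q+xP$ and let $\Phi_+$ be the coefficient function weighted by $\sum k_+$ outside the beam cone. In single-inclusive annihilation (SIA), take $q=n+\bar n$ with $\bar n$ along the hadron, and let $\Phi_-$ be weighted by $\sum k_-$ outside the hadron cone. Then
\begin{equation}
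\Phi_+\simeq\Big(\frac{1-\hx}{\hx}+\cE_+\Big)c_{\rm DIS},\qquad
\Phi_-\simeq(1-\hz+\cE_-)\,c_{\rm SIA}.
\label{cal}
\end{equation}
The Born coefficients are proportional to $\delta(1-\hx)$ and $\delta(1-\hz)$. At order $a_s^m$, Eq.~\eqref{cal} therefore expresses $E_\pm^{(m)}$ through finite quantities and lower-order kernels. Both weights vanish on Born configurations with any soft or collinear radiation, so $\Phi_\pm^{(2)}$ are NLO quantities. The required two-loop coefficient functions are known for electroweak currents, which select quarks, and for the scalar gluon current~\cite{twoloop}. This fixes $E_\pm^{(2)}$ without using Refs.~\cite{GLZ,Zhu}.

\emph{One-loop test.} Set $\mu=Q$ and $\kappa=(1-\hx)/\hx$. In $\gamma^*q\to qg$, the quark has $(k_+,k_-)=((1-\omega)\kappa,\omega)$ and the gluon has $(\omega\kappa,1-\omega)$. The tree-level density in $\omega$ for $F_2/x$ is
\begin{equation}
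C_F\Big[\frac{\hx^2+\omega^2}{(1-\hx)(1-\omega)}+2+6\hx\omega\Big].
\end{equation}
The gluon is inside the cone for $(1-\omega)/\omega<\theta^2\kappa$. Up to ${\cal O}(\theta^2)$, the weight is $\kappa$ outside this range and zero inside it. Integration gives
\begin{equation}
\frac{\Phi_+^{(1)}}{\kappa}\simeq-P_{qq}\ln(\theta^2\kappa)+C_F\Big[2+3\hx-\frac{3}{2(1-\hx)}\Big].
\end{equation}
In SIA the density is $C_F[\hz^2+(1-\omega)^2]/[(1-\hz)\omega]$, where $\omega=2p'\cdot k_g/Q^2$ lies between $0$ and $\hz$. The gluon is inside the cone for $\omega/(\hz-\omega)<\theta^2(1-\hz)$, so
\begin{equation}
\frac{\Phi_-^{(1)}}{1-\hz}\simeq-P_{qq}\ln[\theta^2(1-\hz)]+C_F\,\frac{\hz^2-4\hz}{2(1-\hz)}.
\end{equation}
We insert these results and Eq.~\eqref{E1} into Eq.~\eqref{cal}. The cutoff cancels, and for $\hx,\hz<1$ we obtain
\begin{align}
c^{(1)}_{\rm DIS}&=P_{qq}\ln\frac{1-\hx}{\hx}+C_F\Big[3+2\hx-\frac{3}{2(1-\hx)}\Big],\nonumber\\
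c^{(1)}_{\rm SIA}&=P_{qq}\ln[\hz^2(1-\hz)]+C_F\Big[\frac{5-3\hz}{2}-\frac{3}{2(1-\hz)}\Big].
\end{align}
These are the known $\overline{\rm MS}$ coefficient functions~\cite{oneloop}.

\subsection*{All-order test in the abelian soft limit}

Take $\hx,\hz\to1$, $C_A=n_f=0$ and $\mu=Q$. Gluons are then emitted independently, with the density
\begin{equation}
\dd\nu=g\,\frac{\dd k_+}{k_+}\frac{\dd k_-}{k_-}\frac{\dd\phi}{2\pi},\qquad g=2C_Fa_s,\qquad |\vec k_\perp|^2=k_+k_-Q^2 .
\end{equation}
We transform with the factor $\exp(-NK_+-MK_-+i\vec r\cdot\vec K_\perp/Q)$. Multiplication by $K_+$, $K_-$ and $t$ becomes $-\partial_N$, $-\partial_M$ and $-\nabla_r^2$. Up to a constant factor, the coefficient function is~\cite{soft}
\begin{equation}
\tilde C=e^{W},\qquad W=g\Big[\frac12\ln^2(\bar N\bar M)+{\rm Li}_2(-\rho)\Big],\qquad \rho=\frac{r^2}{4NM},
\end{equation}
where $\bar N=Ne^{\gamma_E}$ and $\bar M=Me^{\gamma_E}$. Using $(\rho\,\partial_\rho)^2{\rm Li}_2(-\rho)=-\rho/(1+\rho)$, one finds $(\partial_N\partial_M+\nabla_r^2)W=0$.

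We first compute $R$ directly. For independent emissions with $k^2=0$,
\begin{equation}
\tilde R=e^W\big(\langle k_+\rangle\langle k_-\rangle-\langle\vec k_\perp/Q\rangle^2\big),\qquad
\langle h\rangle=\int_{\rm central}\dd\nu\;h\;e^{-Nk_+-Mk_-+i\vec r\cdot\vec k_\perp/Q}.
\end{equation}
We integrate over $\vec k_\perp$ at fixed $\tau=k_+/k_-$, using $\int_0^\infty\dd k\,e^{-Ak}J_0(rk)=(A^2+r^2)^{-1/2}$. This gives
\begin{equation}
\langle k_+\rangle=g\int_{\theta^2}^{\theta^{-2}}\frac{\dd\tau}{\sqrt{N^2\tau^2+(2NM+r^2)\tau+M^2}}
=\frac gN\ln\frac{N}{\theta^2M(1+\rho)}+{\cal O}(\theta^2),
\label{kplus}
\end{equation}
and $\langle k_-\rangle$ follows from $N\leftrightarrow M$. The integrand of the transverse moment falls as $\dd\tau/\tau^2$ at large $\tau$, and symmetrically at small $\tau$. Hence $\langle\vec k_\perp/Q\rangle=-i\nabla_rW+{\cal O}(\theta^2)$.

We now evaluate the right-hand side of Eq.~\eqref{sumrule}. The kernels are one-loop exact in this limit, because the emissions are independent and $\rho_\pm$ is additive. Equation~\eqref{E1} gives
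\begin{equation}
\tilde E_+=\frac gN\ln\frac{\bar N^2}{\theta^2},\qquad \tilde E_-=\frac gM\ln\frac{\bar M^2}{\theta^2}.
\end{equation}
Therefore
\begin{equation}
\big[(\tilde E_+-\partial_N)(\tilde E_--\partial_M)+\nabla_r^2\big]e^W
=e^W\big[(\tilde E_+-\partial_NW)(\tilde E_--\partial_MW)+(\nabla_rW)^2\big].
\end{equation}
Since $\partial_NW=(g/N)\ln[\bar N\bar M(1+\rho)]$, the factor $\tilde E_+-\partial_NW$ equals the leading term of Eq.~\eqref{kplus}. The same holds for the minus component. The two sides of the sum rule thus agree to all orders in $\alpha_s$, up to ${\cal O}(\theta^2\ln\theta)$.

\end{document}
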